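\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb F}

\title{Rudnev's point--plane bound by implicit differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rudnev's point--plane incidence
bound, in de Zeeuw's stronger form, over every field. It uses one
interpolating polynomial, the equality of mixed partial derivatives, and
root counting in one variable. It needs no ruled surfaces, flecnodes,
irreducible components or B\'ezout theorem.
\end{abstract}

\section{Introduction}

Let $\F$ be a field of characteristic $p$, with the convention $p=\infty$ in
characteristic zero. Throughout, $P$ is a finite set of points in $\F^3$, $Q$
is a finite set of planes in $\F^3$, and $s,t$ are positive integers. Let
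$I(P,Q)$ be the number of pairs $(\alpha,\pi)\in P\times Q$ with
$\alpha\in\pi$.

\begin{theorem}[Rudnev \cite{R}, de Zeeuw \cite{Z}]\label{thm:RZ}
Suppose that $|P|\le|Q|$ and, if $p<\infty$, that $|P|=O(p^2)$. If no line
contains $s$ points of $P$ and is contained in $t$ planes of $Q$, then
\[
 I(P,Q)=O\bigl(|P|^{1/2}|Q|+t|P|+s|Q|\bigr).
\]
In particular, if no line contains $k$ points of $P$, then
$I(P,Q)=O(|P|^{1/2}|Q|+k|Q|)$.
\end{theorem}

\paragraph{Previous proofs.}
Rudnev \cite{R} proved the second statement. He used the Klein quadric to turn
incidences into intersections of lines, and then adapted the line intersection
theorem of Guth and Katz \cite{GK}. De Zeeuw \cite{Z} replaced the Klein
quadric by a direct map to lines in $\F^3$ and obtained the first statement.
His is the simplest previous proof that I know of, and it is still the proof
referred to in recent work such as \cite{Ent}. Lewko \cite{L} and Miao and Xie
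\cite{MX} have recently extended the Szemer\'edi--Trotter theorem to positive
characteristic by elementary polynomial methods (see also Yu \cite{Y}). That
theorem concerns points and lines in the plane, and we do not use it.

De Zeeuw's proof puts the lines on a surface, splits the surface into
irreducible components, and treats three kinds of component separately: planes
and quadrics, singly ruled surfaces, and non-ruled surfaces. For the last two
it quotes results of Koll\'ar \cite{K}. One describes how lines meet on a
ruled surface. The other bounds the intersections of lines on a non-ruled
surface. It rests on a genus estimate for complete intersection curves and on
the Monge--Salmon--Cayley flecnode theorem, including a version in positive
characteristic.

\paragraph{What is new.}
The contribution of this note is a proof that needs neither this case analysis
nor the results behind it. We prove the following explicit form of
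Theorem~\ref{thm:RZ} from scratch.

\begin{theorem}\label{thm:main}
Suppose that $6|P|<p^2$, and that there are no $s$ points of $P$ and $t$ planes
of $Q$ with each of these points on each of these planes. Then
\[
 I(P,Q)\le 15\,|P|^{1/2}\bigl(|P|+|Q|\bigr)+t|P|+s|Q|.
\]
\end{theorem}

Here is the idea. Points become lines on which $y$ is constant, and planes
become lines on which $x$ is constant. All these lines lie on a surface $f=0$
of low degree, on which we regard $z$ as an implicit function of $x$ and $y$.
The derivative $z_{xx}$ vanishes on the first family of lines. Since the two
families cross often, it vanishes on the second family too. Hence $z_{xxy}$
vanishes on the second family, and therefore on the first. So $z_y$ is linear
along the lines of the first family, and likewise $z_x$ along those of the
second. These two linear relations immediately give the forbidden
configuration.

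\paragraph{Credit.}
The two families of lines are de Zeeuw's \cite{Z}, written in convenient
coordinates. Pruning, interpolating, and differentiating a polynomial of least
degree are standard from work on the joints problem \cite{GKj,KSS,Qu}. Passing
the vanishing of a differential expression from many points to a whole line
goes back to the flat point arguments of \cite{GKj,EKS}. The new part is the
passage back and forth between the two families in Step~5, and its use in
Step~6.

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1. Pruning.}
Put $d=\lfloor\sqrt{6|P|}\rfloor$, so that $d<p$. Repeatedly delete any point
lying on fewer than $6d+t$ remaining planes, or any plane containing fewer than
$6d+s$ remaining points. If everything is deleted, then
\[
 I(P,Q)\le(6d+t)|P|+(6d+s)|Q|,
\]
and we are done because $6\sqrt6<15$. Otherwise, keep $d$ fixed and replace
$P,Q$ by the remaining sets. Both are nonempty, every point lies on at least
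$6d+t$ planes, and every plane contains at least $6d+s$ points. We will find
$s$ points that all lie on $t$ common planes, a contradiction.

\paragraph{Step 2. Two families of lines.}
Extending $\F$ changes no incidences, so assume that $\F$ is infinite. We can
then choose linear coordinates $(a,b,c)$ in general position, in the following
sense. The $c$-axis is parallel to no plane of $Q$, and the plane $a=0$ is
parallel to no line that joins two points of $P$ or is the intersection of two
planes of $Q$. Each plane $\pi\in Q$ now has a unique equation
\begin{equation}\label{eq:inc}
 ub+c=va+w,
\end{equation}
and we write $\pi=(u,v,w)$. Distinct points of $P$ have distinct values of $a$.
Distinct planes of $Q$ through a common point have distinct values of $u$,
since otherwise they would meet in a line with direction $(0,1,-u)$.

To each point $\alpha=(a,b,c)\in P$ and each plane $\pi=(u,v,w)\in Q$, assign a
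parametrized line in $(x,y,z)$-space:
\[
 \ell_\alpha:\ x\mapsto(x,\,a,\,bx+c),
 \qquad\qquad
 m_\pi:\ y\mapsto(u,\,y,\,vy+w).
\]
If $\alpha\in\pi$, then by \eqref{eq:inc} these lines meet at $(u,a,ub+c)$. We
call this point a \emph{crossing}. Different planes through $\alpha$ give
different crossings on $\ell_\alpha$, and different points of $\pi$ give
different crossings on $m_\pi$.

\paragraph{Step 3. Interpolation.}
A polynomial in $\F[x,y,z]$ of degree at most $d$ has
$\binom{d+3}{3}>(d+1)|P|$ coefficients, and vanishing on a line imposes $d+1$
linear conditions on them. So some nonzero $f$ of degree at most $d$ vanishes
on every $\ell_\alpha$. Choose such an $f$ of least degree. It also vanishes on
every $m_\pi$, since $m_\pi$ has more than $d$ crossings.

The partial derivative $f_z$ is not the zero polynomial. Otherwise, as $d<p$,
we would have $f\in\F[x,y]$, and $f$ would be divisible by $y-a$ for each of
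the more than $d$ points of $P$. By the minimality of $\deg f$, there is an
$\ell_\alpha$ on which $f_z$ does not vanish identically.

Call one of our lines \emph{good} if $f_z$ does not vanish identically on it,
and call a crossing \emph{good} if $f_z\neq0$ there. Both lines forming a good
crossing are good. On a good line $f_z$ has fewer than $d$ zeros, so
\begin{equation}\label{eq:many}
 \text{a good $\ell_\alpha$ has at least $5d+t$ good crossings, and a good
 $m_\pi$ at least $5d+s$.}
\end{equation}
In particular, a good crossing exists.

\paragraph{Step 4. Implicit differentiation.}
An element of the ring $R=\F[x,y,z,1/f_z]$ can be evaluated at any good
crossing. It can also be restricted to any good line, giving a rational
function of the parameter. We say that it \emph{vanishes on} the line if this
rational function is zero. The usual operators of implicit differentiation,
\[
 X=\partial_x-\frac{f_x}{f_z}\,\partial_z,
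 \qquad\qquad
 Y=\partial_y-\frac{f_y}{f_z}\,\partial_z,
\]
are derivations of $R$. We need three facts about them.

\begin{itemize}
\item[(A)] \emph{$XY=YX$.}

Indeed, $X$ and $Y$ send each of $x,y,f$ to a constant, so the derivation
$D=XY-YX$ kills $x,y,f$. Then $0=Df=f_z\,Dz$, so $Dz=0$ and $D=0$.

\item[(B)] \emph{For $h\in R$ and good lines $\ell_\alpha$ and $m_\pi$, we have
$(Xh)|_{\ell_\alpha}=(h|_{\ell_\alpha})'$ and $(Yh)|_{m_\pi}=(h|_{m_\pi})'$. In
particular, $Xz=b$ on $\ell_\alpha$ and $Yz=v$ on $m_\pi$.}

Indeed, differentiating $f(x,a,bx+c)=0$ gives $-f_x/f_z=b$ on $\ell_\alpha$, so
the first identity is the chain rule. The second is symmetric.

\item[(C)] \emph{Let $h$ be obtained from $z$ by two or three applications of
operators from $\{X,Y\}$. If $h$ vanishes on all good lines of one family, then
it vanishes on all good lines of the other.}

Indeed, for a polynomial $g$ the quotient rule gives
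\[
 X\Bigl(\frac{g}{f_z^{\,j}}\Bigr)
 =\frac{f_z\,(f_zg_x-f_xg_z)-j\,g\,(f_zf_{xz}-f_xf_{zz})}{f_z^{\,j+2}},
\]
and similarly for $Y$. So each application raises the degree of the numerator
by at most $2d$. Starting from $Xz=-f_x/f_z$ or $Yz=-f_y/f_z$, we see that $h$
is a polynomial of degree at most $5d$ divided by a power of $f_z$. By
hypothesis this polynomial is zero at every good crossing. By \eqref{eq:many}
it vanishes on every good line.
\end{itemize}

\paragraph{Step 5. There and back.}
By (B), $X^2z$ vanishes on every good $\ell_\alpha$. By (C), it vanishes on
every good $m_\pi$. By (B), $YX^2z$ vanishes on every good $m_\pi$. By (C), it
vanishes on every good $\ell_\alpha$. Using (A), we conclude that
\begin{equation}\label{eq:key}
 X^2(Yz)\ \text{ vanishes on every good }\ell_\alpha .
\end{equation}

Now fix a good crossing, formed by $\alpha_0=(a_0,b_0,c_0)$ and
$\pi_0=(u_0,v_0,w_0)$, and let $\kappa$ be the value of $XYz=YXz$ there.
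Consider the rational function
\[
 r(x)=(Yz)|_{\ell_{\alpha_0}}-v_0-\kappa\,(x-u_0),
\]
which has no pole at $u_0$. By (B) we have $r(u_0)=r'(u_0)=0$, and by (B) and
\eqref{eq:key} we have $r''=0$. So $r$ and all its derivatives are zero at
$u_0$. By the product rule, the same holds for
$f_z|_{\ell_{\alpha_0}}\cdot r$. Since $Yz=-f_y/f_z$, this product is a
polynomial of degree at most $d<p$, so it is zero by Taylor's formula. Hence
$r=0$.

Let $Q'$ be the set of planes $\pi\in Q$ for which $m_\pi$ meets
$\ell_{\alpha_0}$ in a good crossing. At that crossing $x=u$ and, by (B),
$Yz=v$. So $r=0$ gives
\begin{equation}\label{eq:planes}
 v-v_0=\kappa\,(u-u_0)\qquad\text{for all }(u,v,w)\in Q'.
\end{equation}
Let $P'$ be the set of points $\alpha\in P$ for which $\ell_\alpha$ meets
$m_{\pi_0}$ in a good crossing. Facts (A)--(C) and the definition of $\kappa$
are symmetric in the two families, so the same argument gives
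\begin{equation}\label{eq:points}
 b-b_0=\kappa\,(a-a_0)\qquad\text{for all }(a,b,c)\in P'.
\end{equation}

\paragraph{Step 6. The forbidden configuration.}
Put $E(\alpha,\pi)=ub+c-va-w$, which is zero exactly when $\alpha\in\pi$. Let
$\alpha\in P'$ and $\pi\in Q'$. Then
$E(\alpha_0,\pi)=E(\alpha,\pi_0)=E(\alpha_0,\pi_0)=0$, so
\begin{align*}
 E(\alpha,\pi)
 &=E(\alpha,\pi)-E(\alpha_0,\pi)-E(\alpha,\pi_0)+E(\alpha_0,\pi_0)\\
 &=(u-u_0)(b-b_0)-(v-v_0)(a-a_0).
\end{align*}
This is zero by \eqref{eq:planes} and \eqref{eq:points}. Thus every point of
$P'$ lies on every plane of $Q'$. But $|P'|\ge s$ and $|Q'|\ge t$ by
\eqref{eq:many}, contradicting the hypothesis. \qed

\section{Deduction of Theorem~\ref{thm:RZ}}

Under the hypothesis of Theorem~\ref{thm:RZ}, there are no $s+1$ points of $P$
that all lie on $t+1$ common planes of $Q$. Otherwise two of the planes would
meet in a line containing all the points, and each of the planes would contain
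two points of that line, hence the whole line. So if $6|P|<p^2$, then
Theorem~\ref{thm:main} and $|P|\le|Q|$ give
\begin{equation}\label{eq:final}
 I(P,Q)\le30\,|P|^{1/2}|Q|+(t+1)|P|+(s+1)|Q|.
\end{equation}
This settles characteristic zero. Note that \eqref{eq:final} also holds
trivially when $|P|=1$.

If $p<\infty$ and $|P|\le Cp^2$, split $P$ into at most $\lceil12C\rceil$ parts
of size at most $\lceil p^2/12\rceil$. This size equals $1$ for $p\le3$ and is
less than $p^2/6$ for $p\ge5$. So \eqref{eq:final} applies to each part, and
summing over the parts proves the first statement. The second statement is the
case $s=k$, $t=1$. \qed

\end{document}
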